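\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bbox}{\ \hfill\rule[-1mm]{2mm}{3.2mm}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\eps}{\varepsilon}

\title{\sc On the integrals of the divergence and the cofactor
along a periodic orbit.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\dot x=P(x,y)$, $\dot y=Q(x,y)$ be a planar differential system
of class $\mathcal{C}^1$, and let $\gamma$ be a periodic orbit lying on
an invariant curve $f=0$ of class $\mathcal{C}^1$, with cofactor $k$
and with $\nabla f\neq 0$ on $\gamma$. Giacomini and Grau proved that
$k$ and the divergence of the system have the same integral over a
period of $\gamma$.
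\par
We prove this theorem by elementary calculus: we push $\gamma$ slightly
off the invariant curve and integrate the derivative of $\log|f|$
around the resulting closed curve. The proof does not use the flow, the
Poincar\'e map, the variational equations or Liouville's formula. It
needs only the continuity of $k$, and it also gives the difference of
the two integrals along an arc of orbit.
\end{abstract}

\section{Introduction \label{sect1}}

Let $\mathcal{U}\subseteq\mathbb{R}^2$ be an open set and let
$\F=(P,Q)$ be a $\mathcal{C}^1$ vector field on $\mathcal{U}$. The
associated {\em planar differential system} is
\begin{equation}
\dot x=P(x,y),\qquad \dot y=Q(x,y). \label{sys}
\end{equation}
Its {\em divergence} is
$\dv=\partial P/\partial x+\partial Q/\partial y$, the trace of the
Jacobian matrix $D\F$. Its {\em singular points} are the zeros of $\F$.
A {\em periodic orbit} is a nonconstant periodic solution, so it
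contains no singular point, and an isolated periodic orbit is a
{\em limit cycle}. The following classical criterion, see
\cite[p.~214]{Perko}, motivates the problem. Our proofs do not use it.

\begin{theorem} \label{thclassic}
A periodic orbit $\gamma$ of {\rm (\ref{sys})}, of period $T$, is a
stable limit cycle when $\int_0^T\dv(\gamma(t))\,dt$ is negative, and
an unstable one when this integral is positive.
\end{theorem}

Given a $\mathcal{C}^1$ function $f:\mathcal{U}\to\mathbb{R}$, we call
$f=0$ an {\em invariant curve} with {\em cofactor} $k$ if
$k:\mathcal{U}\to\mathbb{R}$ is continuous and
\begin{equation}
\nabla f\cdot\F=k\,f \qquad\mbox{in } \mathcal{U}. \label{cof}
\end{equation}
Giacomini and Grau \cite[Theorem 2]{GG} showed, for cofactors of class
$\mathcal{C}^1$, that if $\gamma$ lies on such a curve and $\nabla f$
does not vanish on $\gamma$, then $k$ can replace the divergence in
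Theorem \ref{thclassic}. They applied this to the hyperbolicity of
algebraic limit cycles of quadratic systems. For recent applications,
see \cite{CL,PEGC}.

The proof in \cite{GG} computes the derivative of the Poincar\'e map
in two ways, once from the variational equations and once from the
evolution of $f$ along the flow. The extension to $\mathbb{R}^n$ by
Gasull, Giacomini and Grau \cite{GGG1} is also obtained by
differentiating the Poincar\'e map. The shortest version of this
argument that we know is due to Cao and Llibre \cite[Lemma 2.1]{CL},
who work with quadratic systems, take $f$ as a coordinate on a
transversal section and invoke Liouville's formula. All these proofs
rest on the differentiable dependence of solutions on initial
conditions and on the construction of a differentiable return map.

For $f$ of class $\mathcal{C}^2$ one can instead differentiate
(\ref{cof}) and compute directly; compare \cite{Christopher}, where the
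divergence is integrated for a class of polynomial systems. This does
not cover the theorem of \cite{GG}. For instance, in polar coordinates
on $\mathbb{R}^2\setminus\{0\}$, put
\[
f=(r-1)(1+|r-1|),\qquad
\dot r=-\frac{f}{1+2|r-1|},\qquad \dot\theta=1 .
\]
The system and $f$ are $\mathcal{C}^1$, the cofactor is $k=-1$, and the
circle $r=1$ is a periodic orbit on which $\nabla f\ne0$. Yet $f$ is
not twice differentiable at any point of this circle.

Our proof uses no solution other than $\gamma$ and no second derivative
of $f$. It starts from the familiar fact that
$\frac{d}{dt}\log|f|$ has zero integral around any closed curve on
which $f\neq0$. We apply this fact to a closed curve $\gamma+\eps\N$,
with $\N$ normal to $\gamma$. This curve is in general not an orbit, so
the integrand is $k$ plus an error term, and the error term tends to
$-\dv$ as $\eps\to0$.

The ingredients have precedents. Gasull, Giacomini and Grau
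\cite[Theorem 2]{GGG2} use curves of this kind, with an exponential
weight, to construct Poincar\'e--Bendixson regions. Lemma \ref{lem}
below is essentially their computation with the weight removed, and it
is also closely related to the Lie bracket criterion of Guillamon and
Sabatini \cite{GS}. Our contribution is to obtain the theorem of
\cite{GG} by integrating $\frac{d}{dt}\log|f|$ along these curves.

Section \ref{sect2} contains the theorem and its complete proof. In
Section \ref{sect3}, which is only a complement, we apply the same
argument to an arc of orbit and give an example.

\section{Main result \label{sect2}}

\begin{theorem} \label{thmain}
Let $\gamma$ be a periodic orbit of {\rm (\ref{sys})}, of period $T>0$,
contained in an invariant curve $f=0$ with cofactor $k$. Suppose that
every common zero of $f$ and $\nabla f$ is a singular point of
{\rm (\ref{sys})}. Then
\[
\int_0^T k(\gamma(t))\,dt=\int_0^T\dv(\gamma(t))\,dt .
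\]
\end{theorem}

From now on, a function on $\mathcal{U}$ written without an argument is
evaluated at $\gamma(t)$. We put
\[
A=D\F,\qquad \N=\frac{(-Q,P)}{P^2+Q^2}.
\]
The normal vector $\N$ is a $T$-periodic $\mathcal{C}^1$ function of
$t$, and $\det(\F,\N)=1$.

\begin{lemma} \label{lem}
The vectors $A\N-\dot\N$ and $(\dv)\,\N$ differ by a multiple of $\F$.
\end{lemma}

{\em Proof.} We have
\[
\det(A\F,\N)+\det(\F,A\N)=\dv,\qquad
\det(A\F,\N)+\det(\F,\dot\N)=0 .
\]
The first equality is the identity
$\det(Au,v)+\det(u,Av)=(\operatorname{tr}A)\det(u,v)$, valid for every
$2\times2$ matrix. The second is the derivative of $\det(\F,\N)=1$,
because $\dot\F=A\F$. Subtracting them gives
$\det(\F,A\N-\dot\N)=\dv=\det(\F,(\dv)\,\N)$. \bbox

\medskip

{\em Proof of Theorem {\rm \ref{thmain}}.} On $\gamma$ the gradient
$\nabla f$ is nonzero by hypothesis and orthogonal to $\F$ by
(\ref{cof}), so $\nabla f\cdot\N$ never vanishes. Let
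$\gamma_\eps=\gamma+\eps\N$, a closed curve which lies in $\mathcal{U}$
for small $\eps$. Since $f(\gamma)=0$ and
$\dot\gamma_\eps=\F(\gamma)+\eps\dot\N$, the mean value theorem gives,
as $\eps\to0$,
\begin{equation}
\frac{f(\gamma_\eps)}{\eps}\longrightarrow\nabla f\cdot\N,\qquad
\frac{\F(\gamma_\eps)-\dot\gamma_\eps}{\eps}\longrightarrow A\N-\dot\N .
\label{lim}
\end{equation}
These limits, like $k(\gamma_\eps)\to k$ and
$\nabla f(\gamma_\eps)\to\nabla f$, are uniform in $t$, because
$\nabla f$, $D\F$ and $k$ are uniformly continuous on a compact
neighborhood of $\gamma$. In particular $f(\gamma_\eps)$ has no zeros
for small $\eps\neq0$. By (\ref{cof}) at the point $\gamma_\eps(t)$ and
then (\ref{lim}),
\begin{equation}
\begin{split}
\frac{d}{dt}\log|f(\gamma_\eps)|
&=k(\gamma_\eps)-
\frac{\nabla f(\gamma_\eps)\cdot\big(\F(\gamma_\eps)-\dot\gamma_\eps\big)}
{f(\gamma_\eps)}\\[1mm]
&\longrightarrow\;
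k-\frac{\nabla f\cdot(A\N-\dot\N)}{\nabla f\cdot\N}\;=\;k-\dv
\end{split}
\label{key}
\end{equation}
uniformly in $t$, where the last equality follows from Lemma \ref{lem}
and $\nabla f\cdot\F=0$. The left-hand side has zero integral over
$[0,T]$, since $\gamma_\eps$ is closed. Hence so does $k-\dv$. \bbox

\section{The difference of the two integrals along an arc of orbit
\label{sect3}}

Periodicity was needed only to make the integral of the left-hand side
of (\ref{key}) vanish. Without it we obtain boundary terms.

\begin{corollary} \label{cor}
Let $\gamma:[t_0,t_1]\to\mathcal{U}$ be a solution of
{\rm (\ref{sys})} contained in an invariant curve $f=0$ with cofactor
$k$. If $\F$ and $\nabla f$ do not vanish on $\gamma$, then
\[
\int_{t_0}^{t_1}(\dv-k)(\gamma(t))\,dt
=\left[\log\frac{|\F(\gamma(t))|}{|\nabla f(\gamma(t))|}
\right]_{t_0}^{t_1}.
\]
\end{corollary}

{\em Proof.} The limits (\ref{lim}) and (\ref{key}) hold uniformly on
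$[t_0,t_1]$, with the same proof. The integral of the left-hand side of
(\ref{key}) equals $\big[\log|f(\gamma_\eps)/\eps|\big]_{t_0}^{t_1}$,
which tends to $\big[\log|\nabla f\cdot\N|\big]_{t_0}^{t_1}$. Finally,
$|\nabla f\cdot\N|=|\nabla f|/|\F|$, because $\nabla f$ is parallel to
$\N$ and $|\N|=1/|\F|$. \bbox

\medskip

As an example, take the quadratic system of Chavarriga, Llibre and
Sorolla \cite{ChLlSo},
\[
P=2(1+2x-2ax^2+6xy),\qquad Q=8-3a-14ax-2axy-8y^2,
\]
with $0<a<1/4$. It has a limit cycle $\gamma$ in the half-plane $x>0$,
given by the oval of
\[
f=\left(xy+\tfrac12\right)^2+x(1-x+ax^2)=0 ,
\]
and $k=4(2-3ax+2y)$. Write $f_y=\partial f/\partial y$. Expanding both
sides shows that $x^2P=(1+6x+2xy)f_y-4xf$. On $\gamma$ we have
$|\F|/|\nabla f|=|P/f_y|$ except at the two points where $f_y=0$. By
continuity, $|\F|/|\nabla f|=|1+6x+2xy|/x^2$ on the whole of $\gamma$,
and Corollary \ref{cor} yields
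\[
\dv-k=\frac{d}{dt}\log\frac{|1+6x+2xy|}{x^2}\qquad\mbox{on }\gamma .
\]
In the appendix of \cite{GG}, the equality $\int_0^T(\dv-k)\,dt=0$ for
this system is written as a relation among complete elliptic integrals.
The formula above gives an elementary primitive of the integrand in
that equality.

\end{document}
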